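\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}

\title{Contracting a Heterogeneous Crowd by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main results of Alonso Alvarez, Bayraktar, and Ekren on optimal contracts for heterogeneous agents linked by network spillovers. One identity covers both the finite population and the continuum. It says that the principal's payoff from any contract equals an explicit constant, minus half the mean squared distance between effort and an explicit profile, minus the agents' rent. The identity follows from an integration by parts. It yields the optimal contracts without backward stochastic differential equations, dynamic programming, or calculus on the space of measures. It also gives the exact loss from offering the continuum contract to $N$ agents. Under the original assumptions, this improves the known bound on the loss from order $1/N$ to order $1/N^2$, which is sharp.
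\end{abstract}

\section{Introduction}

When a firm pays a team or a platform rewards its users, part of the return on one person's effort arrives through the output of other people. A good contract must price this indirect return, which varies from one agent to the next. Alonso Alvarez, Bayraktar, and Ekren \cite{ABE} model the problem in continuous time, with a function $G(u,v)$ giving the rate at which the output of type $v$ feeds that of type $u$. For risk-neutral parties and quadratic effort costs, they find optimal contracts for $N$ agents and for a continuum. They then show that the continuum contract, sampled on a grid, is $\mathcal O(1/N)$-optimal for $N$ agents.

This paper proves these results directly. Let $Q(t,u)$ be the total terminal output produced by one extra unit of type-$u$ output at time $t$. In either model, for every contract and every equilibrium effort $\alpha$, we show that
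\begin{equation}\label{intro}
\text{principal's payoff}=\text{constant}-\frac12\,\EE\int_0^T\big(\alpha_t-Q(t,U)\big)^2dt-\text{agents' rent},
\end{equation}
where $U$ is the type of a randomly chosen agent. The rent is utility in excess of the reservation level, so it is nonnegative. A linear contract with slope $Q$ makes both subtracted terms vanish and is therefore optimal.

The proof in \cite{ABE}, the only one we know of, follows the continuation-value method of Sannikov \cite{San} and Cvitani\'c, Possama\"i, and Touzi \cite{CPT}. It first represents an arbitrary contract through a backward stochastic differential equation (BSDE). This step uses \'Elie and Possama\"i \cite{EP} for $N$ agents, and \'Elie, Mastrolia, and Possama\"i \cite{EMP} for the continuum. The principal's problem is then solved through two Hamilton-Jacobi-Bellman equations, one on $\RR^N$ and one on Wasserstein space, the latter with a verification argument based on Pham and Wei \cite{PW}. Identity \eqref{intro} replaces all of these steps, because it bounds the payoff of a contract without describing the contract or its equilibria.

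The economic idea behind \eqref{intro} is classical. Harris and Raviv \cite{HR} and Shavell \cite{Sha} showed that moral hazard costs nothing when the agent is risk neutral, and Groves \cite{Gro} aligned the incentives of a team by making each member bear the effect of his decisions on the others. The closest continuous-time arguments we know concern a single agent. Lin, Ren, Touzi, and Yang \cite[Section 3]{LRTY} prove that the first best is attained for a risk-neutral agent with a fixed horizon. Hu, Ren, and Touzi \cite[Section 2.3]{HRT} bound the principal's payoff in an example by writing it as surplus minus the agent's utility. We combine this decomposition with the usual adjoint equation of linear control, which absorbs the network interaction.

We also take several ingredients from \cite{ABE}: the model, whose continuum version uses the labels of Lacker and Soret \cite{LS}; the function $Q$; and the form of the contracts, which goes back to Holmstr\"om and Milgrom \cite{HM}. The agent's response to such a contract is computed as in the proof of \cite[Theorem 9]{ABE}. Our estimates for the convergence of efforts and values are condensed versions of theirs. No result of \cite{ABE} is assumed.

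Under the assumptions of \cite{ABE}, we prove the following:
\begin{itemize}
\item[$i)$] the explicit solutions of the finite and continuum problems \cite[Theorems 1 and 2]{ABE}; see Theorems~\ref{thm.finite} and~\ref{thm.continuum};
\item[$ii)$] the convergence of efforts, values, and contracts \cite[Theorems 7 and 8]{ABE}, with the rate for contracts improved from $N^{-1/2}$ to $N^{-1}$; see Theorems~\ref{thm.effort} and~\ref{thm.value};
\item[$iii)$] the near-optimality of the sampled continuum contract \cite[Theorem 9]{ABE}, with the loss improved from $N^{-1}$ to the sharp order $N^{-2}$; see Theorem~\ref{thm.near}.
\end{itemize}
The method relies on risk neutrality and on the linearity of the drift. It does not replace the general verification lemma of \cite[Section 2]{ABE}, which allows nonlinear utilities and dynamics.

Section~\ref{sec.verification} states the two models and proves \eqref{intro}. Section~\ref{sec.main} derives the main results: Subsection~\ref{sec.finite} treats $N$ agents, Subsection~\ref{sec.continuum} treats the continuum, and Subsection~\ref{sec.convergence} compares them.

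\subsection{Notation}
Fix $T>0$ and set $\mathcal C:=C([0,T],\RR)$. We write $\mathcal P^2(S)$ for the probability measures on $S$ with finite second moment, and $\mathcal W_2$ for the Wasserstein-2 distance. For $N\in\NN$, let $[N]:=\{1,\dots,N\}$, $u_i:=i/N$, and $\rho_N:=\frac1N\sum_{i=1}^N\delta_{u_i}$. Lebesgue measure on $[0,1]$ is denoted by $\rho_\infty$.

For a continuous local martingale $M$ with $M_0=0$, let $\mathcal E(M):=\exp(M-\frac12\langle M\rangle)$. Since $e^{M}=\mathcal E(2M)^{1/2}e^{\langle M\rangle}$ and $\EE[\mathcal E(2M)_T]\le1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{exp}
\EE\big[e^{M_T}\big]\le \EE\big[e^{2\langle M\rangle_T}\big]^{1/2}.
\end{equation}

\section{Verification identity for the principal-agent problem}\label{sec.verification}

\subsection{The principal-agent problem}
The data are an interaction function $G:[0,1]^2\to\RR$, a reservation utility $R:[0,1]\to\RR$, and the joint law $\lambda(du,dx)=du\,\hat\lambda(u,dx)$ of type and initial output. Throughout, we impose Assumptions 4 and 5 of \cite{ABE}, which read as follows.

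\begin{ass}\label{ass}
The function $R$ is Lipschitz, and $\hat\lambda$ is a measurable kernel with $\sup_u\int x^2\hat\lambda(u,dx)<\infty$. There are intervals $I_1,\dots,I_m$ covering $[0,1]$ such that $G$ is Lipschitz on each $I_k\times I_l$ and $u\mapsto\hat\lambda(u,\cdot)$ is $\mathcal W_2$-Lipschitz on each $I_k$.
\end{ass}

In particular, $G$ is Borel and $g:=\sup|G|$ is finite. The initial mean $m_0(u):=\int x\,\hat\lambda(u,dx)$ is bounded and is Lipschitz on each $I_k$.

Both models have a reference probability $\PP_0$, a Brownian motion $B$, an output process $X=X_0+B$, and an interaction drift $b$.
\begin{itemize}
\item \emph{$N$ agents.} The process $B$ is $N$-dimensional, $\FF=(\mathcal F_t)$ is its augmented filtration, and $X_0=(x^1,\dots,x^N)$ is deterministic. The drift is
\[
b^i_t:=\frac1N\sum_{j=1}^NG(u_i,u_j)X^j_t,\qquad i\in[N].
\]
\item \emph{Continuum.} The process $B$ is scalar and independent of $(U,X_0)\sim\lambda$, and $\FF$ is the augmented filtration generated by $U$, $X_0$, and $B$. Given a population law $\mu\in\mathcal P^2([0,1]\times\mathcal C)$, the drift is $b_t:=b^\mu(t,U)$, where $b^\mu$ is the bounded Borel function
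\[
b^\mu(t,u):=\int G(u,v)\,x_t\,\mu(dv,dx).
\]
\end{itemize}

An \emph{effort} is a progressively measurable process $\alpha$ such that $\int_0^T|\alpha_t|^2dt$ has exponential moments of all orders under $\PP_0$. A \emph{contract} is an $\mathcal F_T$-measurable variable $\xi$ such that $|\xi|$ has the same property. Both have the dimension of $B$, and efforts that agree $dt\otimes\PP_0$-a.e.\ are identified. Effort acts through the density
\[
L^\alpha:=\mathcal E\Big(\int_0^\cdot(b_t+\alpha_t)\cdot dB_t\Big)_T .
\]
In \cite{ABE}, efforts must also give $L^\alpha$ a finite moment of some order above one. The following routine check shows that this is automatic, so our efforts are exactly theirs.

\begin{lemma}\label{lem.integrable}
For every effort $\alpha$, we have $\EE^{\PP_0}[L^\alpha]=1$ and $\EE^{\PP_0}[(L^\alpha)^{1+\epsilon}]<\infty$ for some $\epsilon>0$. In the continuum, $\epsilon=1$ works for every $\mu$.
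\end{lemma}

\begin{proof}
If $\langle M\rangle_T$ has all exponential moments, then $\mathcal E(M)_T$ has mean one by Novikov's criterion, and it has all moments by \eqref{exp}. This settles the continuum, where $b$ is bounded.

With $N$ agents, $|b_t|\le g|X_t|$. Bene\v s's criterion \cite[Corollary 3.5.16]{KS} states that $\mathcal E(\int b\cdot dB)$ is a martingale whenever $b$ is a progressive functional of $B$ with $|b_t|\le c(1+\sup_{s\le t}|B_s|)$. Thus the zero-effort density $L^0$ defines a probability $\PP'$, under which $W':=B-\int b\,dt$ is a Brownian motion. Gr\"onwall's inequality gives $\sup_t|b_t|\le c'(1+\sup_t|W'_t|)$, so $\int_0^T|b_t|^2dt$ has an exponential moment of some positive order under $\PP'$. Since $\log L^0=\int_0^T b\cdot dW'+\frac12\int_0^T|b|^2dt$, the Cauchy-Schwarz inequality and \eqref{exp} give, for small $\epsilon>0$,
\[
\EE^{\PP_0}\big[(L^0)^{1+2\epsilon}\big]=\EE^{\PP'}\big[(L^0)^{2\epsilon}\big]<\infty .
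\]
By H\"older's inequality, $\int_0^T|\alpha_t|^2dt$ then has all exponential moments under $\PP'$. Hence $D:=\mathcal E(\int\alpha\cdot dW')_T$ has mean one and all moments under $\PP'$. Finally, $L^\alpha=L^0D$, so $\EE^{\PP_0}[L^\alpha]=1$ and $\EE^{\PP_0}[(L^\alpha)^{1+\epsilon}]=\EE^{\PP'}[(L^0)^\epsilon D^{1+\epsilon}]<\infty$.
\end{proof}

Let $\PP^\alpha$, or $\PP^{\alpha,\mu}$ in the continuum, be the probability with density $L^\alpha$. It is equivalent to $\PP_0$ and agrees with it on $\mathcal F_0$. By Girsanov's theorem,
\begin{equation}\label{dynamics}
dX_t=(b_t+\alpha_t)\,dt+dW_t,
\end{equation}
where $W$ is an $\FF$-Brownian motion under this probability. By Lemma~\ref{lem.integrable} and H\"older's inequality, $\xi$, $\int_0^T|\alpha_t|^2dt$, and $\sup_t|X_t|$ are integrable under it. The agents' utilities in the two models are
\begin{align*}
J^i(\alpha,\xi)&:=\EE^{\PP^\alpha}\Big[\xi^i-\frac12\int_0^T(\alpha^i_t)^2dt\Big],\\
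J(\alpha,\mu,\xi)&:=\EE^{\PP^{\alpha,\mu}}\Big[\xi-\frac12\int_0^T\alpha_t^2dt\,\Big|\,\mathcal F_0\Big].
\end{align*}

\begin{definition}
With $N$ agents, an equilibrium for $\xi$ is a Nash equilibrium $\alpha$ for the utilities $J^i(\cdot,\xi)$. In the continuum, a pair $(\alpha,\mu)$ is \emph{consistent} if $\mu$ is the law of $(U,X)$ under $\PP^{\alpha,\mu}$. An equilibrium for $\xi$ is a consistent pair such that $J(\alpha,\mu,\xi)\ge J(\alpha',\mu,\xi)$ a.s.\ for every effort $\alpha'$.

A contract is \emph{admissible} if it has an equilibrium and all its equilibria satisfy the reservation constraint: $J^i\ge R(u_i)$ for all $i$, or $J\ge R(U)$ a.s.
\end{definition}

The principal's payoffs are the following suprema over the equilibria for $\xi$:
\[
J_p^N(\xi):=\sup_\alpha\EE^{\PP^\alpha}\Big[\frac1N\sum_{i=1}^N(X^i_T-\xi^i)\Big],\qquad
J_p(\xi):=\sup_{(\alpha,\mu)}\EE^{\PP^{\alpha,\mu}}[X_T-\xi].
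\]
Their suprema over admissible contracts are the values $V_p^N$ and $V_p$.

\subsection{Verification lemma}
For $n\in\NN\cup\{\infty\}$, define
\[
(K_nf)(v):=\int G(u,v)f(u)\,\rho_n(du),\qquad Q_n(t,\cdot):=e^{(T-t)K_n}\mathbf 1 .
\]
The operator $K_n$ has norm at most $g$ on the bounded Borel functions on $[0,1]$ with the supremum norm. Hence $|Q_n|\le e^{gT}$, and $Q_n$ is the unique solution of
\begin{equation}\label{adjoint}
\partial_tQ_n(t,\cdot)=-K_nQ_n(t,\cdot),\qquad Q_n(T,\cdot)=1 .
\end{equation}
The functions $Q^{i,N}:=Q_N(\cdot,u_i)$ and $Q:=Q_\infty$ are those of \cite{ABE}, since they solve the same linear equations. We also set
\[
w_n(u,x):=Q_n(0,u)\,x+\frac12\int_0^TQ_n(t,u)^2dt-R(u).
\]

For the rest of this subsection, we use one notation for both models. In the continuum, we fix a consistent pair $(\alpha,\mu)$, work under $\PP^{\alpha,\mu}$, and put $n=\infty$. With $N$ agents, we fix any effort $\alpha$, work under $\PP^\alpha$, and put $n=N$. We then draw an independent uniform index $\iota\in[N]$ at time zero, set $U:=u_\iota$, and let $X,b,\alpha,W,\xi,J$ stand for the components with index $\iota$.

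In both cases $U\sim\rho_n$, equation \eqref{dynamics} holds, and the principal receives $\EE[X_T-\xi]$. Moreover, for every bounded Borel $f$,
\begin{equation}\label{duality}
\EE\big[f(U)\,b_t\big]=\EE\big[(K_nf)(U)\,X_t\big].
\end{equation}
Indeed, with $N$ agents both sides equal $N^{-2}\sum_{i,j}f(u_i)G(u_i,u_j)\EE^{\PP^\alpha}[X^j_t]$. In the continuum, consistency shows that both equal $\int_0^1\int f(u)G(u,v)x_t\,\mu(dv,dx)\,du$.

\begin{lemma}[Verification]\label{lem.identity}
For every contract $\xi$,
\begin{equation}\label{identity}
\EE[X_T-\xi]=\EE[w_n(U,X_0)]-\frac12\,\EE\int_0^T\big(\alpha_t-Q_n(t,U)\big)^2dt-\EE[J-R(U)].
\end{equation}
\end{lemma}

\begin{proof}
Apply the product rule to $Q_n(t,U)X_t$. By \eqref{dynamics} and \eqref{adjoint},
\begin{align*}
X_T=Q_n(0,U)X_0&+\int_0^T\Big(Q_n(t,U)\,b_t-\big(K_nQ_n(t,\cdot)\big)(U)\,X_t\Big)dt\\
&+\int_0^TQ_n(t,U)\,\alpha_t\,dt+\int_0^TQ_n(t,U)\,dW_t .
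\end{align*}
The first integral has mean zero by \eqref{duality}, and the last has mean zero because $Q_n$ is bounded. The definition of $J$ gives $\EE[\xi]=\EE[J]+\frac12\EE\int_0^T\alpha_t^2dt$. Subtracting, we find
\[
\EE[X_T-\xi]=\EE[Q_n(0,U)X_0]+\EE\int_0^T\Big(Q_n(t,U)\alpha_t-\frac12\alpha_t^2\Big)dt-\EE[J].
\]
Completing the square gives \eqref{identity}.
\end{proof}

The first term on the right of \eqref{identity} depends only on the data. In any equilibrium of an admissible contract, $J\ge R(U)$. Therefore
\begin{equation}\label{upper}
V_p^N\le\frac1N\sum_{i=1}^Nw_N(u_i,x^i),\qquad V_p\le\int w_\infty\,d\lambda .
\end{equation}
Such an equilibrium attains the bound exactly when its effort is $Q_n(\cdot,U)$ and the reservation constraint binds.

\section{Main results}\label{sec.main}
We now exhibit contracts that attain the bounds \eqref{upper}, and then compare the two solutions.

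\subsection{Contracting $N$ agents}\label{sec.finite}
Let $q:[0,T]\times[0,1]\to\RR$ be bounded and Borel, and write $q^i_t:=q(t,u_i)$. The linear contract $\xi[q]$ with slope $q$ has components
\begin{equation}\label{linear}
\xi^i[q]:=R(u_i)-\int_0^T\Big(\frac12(q^i_t)^2+q^i_t\,b^i_t\Big)dt+\int_0^Tq^i_t\,dX^i_t .
\end{equation}
These are Gaussian under $\PP_0$, so they have all exponential moments.

\begin{lemma}\label{lem.linear}
The contract $\xi[q]$ is admissible. Its only equilibrium is $\alpha=(q^1,\dots,q^N)$, in which agent $i$ has utility $R(u_i)$.
\end{lemma}

\begin{proof}
For any effort $\alpha$, substituting \eqref{dynamics} into \eqref{linear} gives
\begin{equation}\label{agent}
\xi^i[q]-\frac12\int_0^T(\alpha^i_t)^2dt=R(u_i)-\frac12\int_0^T(\alpha^i_t-q^i_t)^2dt+\int_0^Tq^i_t\,dW^i_t .
\end{equation}
The last term has mean zero under $\PP^\alpha$. Whatever the other agents do, agent $i$ therefore obtains $R(u_i)$ by choosing $q^i$, and strictly less by any other choice.
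\end{proof}

\begin{theorem}\label{thm.finite}
Suppose Assumption~\ref{ass} holds. Then:
\begin{itemize}
\item[a)] $V_p^N=\frac1N\sum_{i=1}^N\big(Q^{i,N}(0)\,x^i+\frac12\int_0^TQ^{i,N}(t)^2dt-R(u_i)\big)$.
\item[b)] The contract $\xi^{N,*}:=\xi[Q_N]$ is optimal.
\item[c)] In equilibrium, its components are independent, and the $i$th has the Gaussian law
\[
\Gamma^{i,N}:=\mathcal N\Big(R(u_i)+\frac12\int_0^TQ^{i,N}(t)^2dt,\ \int_0^TQ^{i,N}(t)^2dt\Big).
\]
\item[d)] The equilibrium utility of agent $i$ is $R(u_i)$.
\item[e)] The unique equilibrium effort is $\alpha^{i,N,*}_t=Q^{i,N}(t)$.
\end{itemize}
Moreover, for every bounded Borel slope $q$,
\begin{equation}\label{loss}
V_p^N-J_p^N(\xi[q])=\frac1{2N}\sum_{i=1}^N\int_0^T\big(q(t,u_i)-Q^{i,N}(t)\big)^2dt .
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem.identity} and~\ref{lem.linear}, $J_p^N(\xi[q])$ equals the bound in \eqref{upper} minus the right side of \eqref{loss}. The choice $q=Q_N$ attains the bound, which proves a), b), and \eqref{loss}. Parts d) and e) follow from Lemma~\ref{lem.linear}. Part c) follows from \eqref{agent} with $\alpha^i=q^i=Q^{i,N}$, since the $W^i$ are independent.
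\end{proof}

\subsection{Contracting a continuum of agents}\label{sec.continuum}
The only additional step in the continuum is to identify the population law. We write $\alpha^*_t:=Q(t,U)$.

\begin{lemma}\label{lem.law}
There is exactly one $\mu^*\in\mathcal P^2([0,1]\times\mathcal C)$ such that $(\alpha^*,\mu^*)$ is consistent.
\end{lemma}

\begin{proof}
For a bounded Borel function $h$ on $[0,T]\times[0,1]$, let $\nu^h\in\mathcal P^2([0,1]\times\mathcal C)$ be the law under $\PP_0$ of
\[
\Big(U,\ X_0+\int_0^\cdot(h+Q)(s,U)\,ds+B\Big).
\]
Under $\PP^{\alpha^*,\mu}$, the Brownian motion $W$ is independent of $(U,X_0)\sim\lambda$. By \eqref{dynamics}, the law of $(U,X)$ is then $\nu^h$ with $h=b^\mu$. Taking means in the definition of $\nu^h$ gives
\[
b^{\nu^h}(t,u)=\int_0^1G(u,v)\Big(m_0(v)+\int_0^t(h+Q)(s,v)\,ds\Big)dv=:(\Phi h)(t,u).
\]
Hence $(\alpha^*,\mu)$ is consistent if and only if $\mu=\nu^h$ for a fixed point $h$ of $\Phi$. For the complete norm $\sup_{t,u}e^{-(2g+1)t}|h(t,u)|$, the map $\Phi$ is a contraction with constant $g/(2g+1)$. It therefore has exactly one fixed point.
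\end{proof}

Thus $\mu^*$ is the law of $(U,X)$ for the unique solution of the McKean--Vlasov equation $dX_t=(b^{\mu^*}(t,U)+Q(t,U))\,dt+dW_t$ with $(U,X_0)\sim\lambda$, which is how it is specified in \cite{ABE}.

\begin{theorem}\label{thm.continuum}
Suppose Assumption~\ref{ass} holds. Then:
\begin{itemize}
\item[a)] $V_p=\int Q(0,u)\,x\,\lambda(du,dx)+\frac12\int_0^T\int_0^1Q(t,u)^2du\,dt-\int_0^1R(u)\,du$.
\item[b)] An optimal contract is
\[
\xi^*:=R(U)-\int_0^T\Big(\frac12Q(t,U)^2+Q(t,U)\,b^{\mu^*}(t,U)\Big)dt+\int_0^TQ(t,U)\,dX_t .
\]
\item[c)] In equilibrium, the conditional law of $\xi^*$ given $U=u$ is
\[
\Gamma(u):=\mathcal N\Big(R(u)+\frac12\int_0^TQ(t,u)^2dt,\ \int_0^TQ(t,u)^2dt\Big).
\]
\item[d)] The agent's equilibrium utility is $R(U)$ a.s.
\item[e)] The unique equilibrium for $\xi^*$ is $(\alpha^*,\mu^*)$, where $\alpha^*_t=Q(t,U)$.
\end{itemize}
\end{theorem}

\begin{proof}
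The variable $\xi^*$ is the sum of a bounded term and $\int_0^T\alpha^*_t\,dB_t$, so it is a contract by \eqref{exp}. For any effort $\alpha$ and any $\mu$, substituting \eqref{dynamics} gives
\begin{align*}
\xi^*-\frac12\int_0^T\alpha_t^2dt={}&R(U)+\int_0^T\alpha^*_t\,\big(b^\mu-b^{\mu^*}\big)(t,U)\,dt\\
&-\frac12\int_0^T(\alpha_t-\alpha^*_t)^2dt+\int_0^T\alpha^*_t\,dW_t .
\end{align*}
The first two terms on the right are $\mathcal F_0$-measurable and do not involve $\alpha$. The last has conditional mean zero given $\mathcal F_0$. Hence $\alpha^*$ is the unique best response to every $\mu$, and Lemma~\ref{lem.law} gives e).

Taking $(\alpha,\mu)=(\alpha^*,\mu^*)$ in the display gives d). It also gives c), since $W$ is independent of $U$. By d) and e), $\xi^*$ is admissible and both subtracted terms in \eqref{identity} vanish. Thus $\xi^*$ attains the bound in \eqref{upper}, which proves a) and b).
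\end{proof}

\subsection{Convergence results}\label{sec.convergence}
In this subsection, $C$ denotes a constant that depends only on $T$, $G$, $\hat\lambda$, and $R$, and may change from line to line. We use one estimate for Riemann sums. If $|f|\le A$ and $f$ is $\Lambda$-Lipschitz on each $I_k$, then
\begin{equation}\label{riemann}
\Big|\int f\,d\rho_N-\int f\,d\rho_\infty\Big|\le\frac{\Lambda+2mA}{N}.
\end{equation}
To see this, note that at most $m$ of the cells $(u_{j-1},u_j]$ contain the left endpoint of some $I_k$. On these cells, $|f-f(u_j)|\le2A$. Every other cell lies in a single $I_k$, and there $|f-f(u_j)|\le\Lambda/N$.

The estimate applies to $Q$. Indeed, the formula $Q(t,u)=1+\int_t^T\int_0^1G(v,u)Q(s,v)\,dv\,ds$ shows that $Q(t,\cdot)$ is Lipschitz on each $I_k$, uniformly in $t$.

\begin{theorem}\label{thm.effort}
Suppose Assumption~\ref{ass} holds. Then $\sup_{t,u}|Q_N(t,u)-Q(t,u)|\le C/N$ for all $N\in\NN$. In particular, $\max_{i}\sup_t|\alpha^{i,N,*}_t-Q(t,u_i)|\le C/N$.
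\end{theorem}

\begin{proof}
By \eqref{adjoint} and variation of constants,
\[
Q_N(t,\cdot)-Q(t,\cdot)=\int_t^Te^{(s-t)K_N}(K_N-K_\infty)Q(s,\cdot)\,ds .
\]
Applying \eqref{riemann} to $u\mapsto G(u,v)Q(s,u)$ gives $|(K_N-K_\infty)Q(s,\cdot)|\le C/N$, uniformly in $s$ and $v$. The operator $e^{(s-t)K_N}$ has norm at most $e^{gT}$, and the claim follows.
\end{proof}

For the convergence of values, we follow \cite{ABE} and evaluate the formula of Theorem~\ref{thm.finite}~a) at independent random initial outputs $x^i\sim\hat\lambda(u_i,\cdot)$.

\begin{theorem}\label{thm.value}
Suppose Assumption~\ref{ass} holds. Then, for all $N\in\NN$,
\[
\EE\big[(V_p^N-V_p)^2\big]\le\frac CN,\qquad \max_{i\in[N]}\mathcal W_2\big(\Gamma(u_i),\Gamma^{i,N}\big)\le\frac CN .
\]
\end{theorem}

\begin{proof}
By independence, $V_p^N=\frac1N\sum_iw_N(u_i,x^i)$ has variance at most $C/N$. Its mean is $\int w_N(u,m_0(u))\,\rho_N(du)$. Replacing $w_N$ by $w_\infty$ changes this integral by at most $C/N$, by Theorem~\ref{thm.effort}. Replacing $\rho_N$ by $\rho_\infty$ then changes it by at most $C/N$, by \eqref{riemann}. The resulting integral is $V_p$, which proves the first bound.

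The laws $\Gamma(u_i)$ and $\Gamma^{i,N}$ are those of $R(u_i)+\frac12\int_0^Tq_t^2dt+\int_0^Tq_t\,d\beta_t$, where $\beta$ is a Brownian motion and $q$ is $Q(\cdot,u_i)$ or $Q^{i,N}$, respectively. Use the same $\beta$ for both. By Theorem~\ref{thm.effort}, the two variables are within $C/N$ of each other in $L^2$.
\end{proof}

We return to arbitrary deterministic initial outputs. The sampled continuum contract of \cite[Theorem 9]{ABE} is $\xi^{N,\mathrm{cont}}:=\xi[Q]$, that is, the contract \eqref{linear} with slopes $Q(\cdot,i/N)$.

\begin{theorem}\label{thm.near}
Suppose Assumption~\ref{ass} holds. For every $N\in\NN$, the contract $\xi^{N,\mathrm{cont}}$ satisfies the reservation constraints and has a unique Nash equilibrium, and
\[
V_p^N-J_p^N(\xi^{N,\mathrm{cont}})=\frac1{2N}\sum_{i=1}^N\int_0^T\big(Q(t,u_i)-Q^{i,N}(t)\big)^2dt\le\frac{C}{N^2}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem.linear} and \eqref{loss} with $q=Q$, and then use Theorem~\ref{thm.effort}.
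\end{proof}

\begin{remark}
The order $N^{-2}$ cannot be improved. For $G(u,v)=u$, we have $K_\infty\mathbf 1=\frac12\mathbf 1$ and $K_N\mathbf 1=(\frac12+\frac1{2N})\mathbf 1$. Hence
\[
Q_N(t,u)-Q(t,u)=e^{(T-t)/2}\big(e^{(T-t)/(2N)}-1\big)\ge\frac{T-t}{2N},
\]
and the loss is at least $T^3/(24N^2)$.
\end{remark}

Table~\ref{tab} compares these rates with the earlier ones.

\begin{table}[htbp]
\centering
\small
\caption{Convergence rates under Assumption~\ref{ass}.}\label{tab}
\begin{tabular}{llll}
\toprule
Quantity & Rate in \cite{ABE} & Rate here & Reference\\
\midrule
Efforts, uniform error & $N^{-1}$ & $N^{-1}$ & Theorem~\ref{thm.effort}\\
Value, mean squared error & $N^{-1}$ & $N^{-1}$ & Theorem~\ref{thm.value}\\
Contract laws, $\mathcal W_2$ distance & $N^{-1/2}$ & $N^{-1}$ & Theorem~\ref{thm.value}\\
Loss from the sampled contract & $N^{-1}$ & $N^{-2}$ & Theorem~\ref{thm.near}\\
\bottomrule
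\end{tabular}
\end{table}

\section{Conclusion}
In the linear-quadratic model of \cite{ABE}, the principal can do no better than a planner who dictates effort and pays reservation utilities. One integration by parts computes the planner's value for finite and infinite populations alike, and a linear contract attains it. The same computation shows that an error in the contract's slope has only a quadratic cost, which explains why the continuum contract performs so well in finite populations.

With risk-averse agents or limited liability, the planner's value is in general out of reach. It would be interesting to know whether the sampled continuum contract still has a loss of second order in those settings.

\end{document}
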